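\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz}

\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{conj}[thr]{Conjecture}
\theoremstyle{definition}
\newtheorem{cor}[thr]{Corollary}
\newtheorem{obs}[thr]{Observation}
\newtheorem{prob}[thr]{Problem}

\title{Counterexamples to the Albertson-Berman conjecture:\\
short proofs by hand and the ratio bound $12/25$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Albertson-Berman conjecture predicted that one can always choose at least half of the vertices of a planar graph so that they induce a forest. Soon after its refutation in 2026, Cames van Batenburg, Goedgebeur and Jooken gave computer-verified constructions of a counterexample on $29$ vertices, of infinitely many $4$-connected $5$-edge-connected counterexamples, and of planar graphs whose induced forests cover at most $25/52$ of the vertices. We prove these three results by hand from a single count of faces. Our proof of the third also gives ratios tending to $12/25$, which improves the best known bound. We do not replace their exhaustive searches. In particular, they show that the minimum order of a counterexample is exactly $29$, whereas we only place it between $23$ and $29$.
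\end{abstract}

\section{Introduction}

Graphs are finite, simple and non-empty. We call a set $F\subseteq V(G)$ a \textit{forest} of $G$ if $G[F]$ has no cycle, and we call an edge \textit{full} (in $F$) if both of its ends lie in $F$. Write $a(G)$ for the largest size of a forest of $G$, and $c_{\mathcal P}$ for the infimum of $a(G)/|V(G)|$ over all planar graphs $G$. Borodin's acyclic $5$-colouring theorem~\cite{B79} gives $c_{\mathcal P}\geq 2/5$, and $K_4$ gives $c_{\mathcal P}\leq 1/2$. The latter was long expected to be the true value.

\begin{conj}[Albertson and Berman~\cite{AB79}]
\label{conj:AB}
Every planar graph $G$ satisfies $a(G)\geq |V(G)|/2$.
\end{conj}

Jung~\cite{J26} and Makarov~\cite{M26} independently refuted the conjecture in August 2026, with graphs on $31$ and $39$ vertices. Both use the same $14$-vertex gadget $Q$. Jung analyses it through three estimates on edge counts in the icosahedron, and Makarov through a case analysis. Cames van Batenburg, Goedgebeur and Jooken~\cite{CGJ26} then introduced a $17$-vertex gadget $R$ and obtained three main results.
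\begin{enumerate}
\item[(A)] The smallest counterexamples have $29$ vertices.
\item[(B)] There are infinitely many $4$-connected $5$-edge-connected counterexamples. The smallest is unique and has $41$ vertices.
\item[(C)] Some planar graph $G$ on $52$ vertices has $a(G)=25$, so $c_{\mathcal P}\leq 25/52$.
\end{enumerate}
They check the required properties of $Q$ and $R$ by computer, remarking that a short case analysis could be used instead. The family in (B) uses a further computer check. The two minimality statements come from exhaustive searches, which for (A) took about ten CPU years.

We show that one inequality, with a three-line proof, disposes of both gadgets. In Section~\ref{sec:order} we prove it and deduce the $29$-vertex counterexample. In Section~\ref{sec:conn} we give a simpler infinite family for (B), which starts with the graph of order $41$. In Section~\ref{sec:ratio} we prove (C) in full, as the case $j=0$ of the following statement: for every $j\geq0$ some planar graph $G$ on $52+25j$ vertices has $a(G)=25+12j$. Hence $c_{\mathcal P}\leq 12/25$, which to our knowledge is new. None of these proofs uses a computer or any result of~\cite{CGJ26,J26,M26}. Section~\ref{sec:open} lists some questions.

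We fall short of the minimality statements in (A) and (B). For (A) we exclude counterexamples on at most $22$ vertices, using older results on Hamiltonian cycles. The orders $23$ to $28$, and the minimality and uniqueness in (B), still depend on the searches in~\cite{CGJ26}.

The building blocks are not ours. The gadget $Q$ is due to Jung and Makarov, and the bipyramid $B$ of Section~\ref{sec:ratio} is taken from Jung's counterexample. The gadget $R$, the graphs of orders $29$, $41$ and $52$, and the way of joining three gadgets with its triangle argument all come from~\cite{CGJ26}. Our inequality is a one-sided, dual form of Grinberg's equation~\cite{G68}. What we add is its application to the gadgets, the family of Section~\ref{sec:conn}, and the use of $B$ to iterate the join.

\section{The minimum order of a counterexample is between $23$ and $29$}
\label{sec:order}

We start with the count of faces.

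\begin{lem}
\label{lem:count}
Let $T$ be a planar triangulation on $n\geq4$ vertices, and let $F$ be a forest of $T$ such that $T[F]$ has $\kappa$ components. Then
\[
\sum_{v\in F}(\deg v-2)\leq 2n-4-2\kappa .
\]
\end{lem}

\begin{proof}
Each of the $2n-4$ faces has at most two vertices in $F$. Those with exactly two are the faces on either side of the $|F|-\kappa$ full edges. Counting incidences between $F$ and the faces gives $\sum_{v\in F}\deg v\leq 2n-4+2(|F|-\kappa)$.
\end{proof}

In both gadgets all degrees are $4$, $5$ or $6$. If $n_d$ denotes the number of vertices of degree $d$ in $F$, the lemma then reads
\begin{equation}
\label{eq:count}
3|F|-n_4+n_6\leq 2n-4-2\kappa .
\end{equation}

The gadget $R$ is built in three layers (see Fig.~\ref{fig:R}).
\begin{itemize}
\item Take a vertex $h$, cycles $u_1\dots u_5$ and $v_1\dots v_5$, and the edges $hu_i$, $v_iu_i$, $v_iu_{i+1}$, with indices modulo $5$. This is the icosahedron minus a vertex.
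\item In the face $v_1\dots v_5$ draw a cycle $tpwp'$. Join $t$ to $v_5,v_1,v_2$, join $p$ to $v_2,v_3$, join $w$ to $v_3,v_4$, and join $p'$ to $v_4,v_5$.
\item In the face $tpwp'$ draw an edge $bc$. Join $b$ to $t,p,p'$ and join $c$ to $w,p,p'$.
\end{itemize}
The result is a triangulation on $17$ vertices, with the following degrees.
\[
\begin{array}{c|c|c}
\text{degree }4&\text{degree }5&\text{degree }6\\ \hline
b,\,c& h,\,u_1,\dots,u_5,\,v_1,\,w& v_2,\dots,v_5,\,t,\,p,\,p'
\end{array}
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15,
  vx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=4.6mm,font=\scriptsize}]
\node[vx] (b) at (0,-0.33) {$b$};
\node[vx] (c) at (0,0.33) {$c$};
\node[vx] (t) at (0,-1) {$t$};
\node[vx] (w) at (0,1) {$w$};
\node[vx] (p) at (0.9,0) {$p$};
\node[vx] (s) at (-0.9,0) {$p'$};
\node[vx] (v1) at (0,-1.9) {$v_1$};
\node[vx] (v2) at (1.7,-0.8) {$v_2$};
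\node[vx] (v3) at (1.1,1.5) {$v_3$};
\node[vx] (v4) at (-1.1,1.5) {$v_4$};
\node[vx] (v5) at (-1.7,-0.8) {$v_5$};
\node[vx] (u1) at (-1.9,-2.5) {$u_1$};
\node[vx] (u2) at (1.9,-2.5) {$u_2$};
\node[vx] (u3) at (3,0.8) {$u_3$};
\node[vx] (u4) at (0,3) {$u_4$};
\node[vx] (u5) at (-3,0.8) {$u_5$};
\foreach \x/\y in {u1/u2,u2/u3,u3/u4,u4/u5,u5/u1,v1/v2,v2/v3,v3/v4,v4/v5,v5/v1,
 v1/u1,v1/u2,v2/u2,v2/u3,v3/u3,v3/u4,v4/u4,v4/u5,v5/u5,v5/u1,
 t/p,p/w,w/s,s/t,t/v5,t/v1,t/v2,p/v2,p/v3,w/v3,w/v4,s/v4,s/v5,
 b/t,b/p,b/s,c/w,c/p,c/s}{\draw (\x)--(\y);}
\draw[line width=1.6pt] (b)--(c);
\end{tikzpicture}
\caption{The graph $R-h$. The vertex $h$ lies in the outer face and is adjacent to every $u_i$.}
\label{fig:R}
\end{figure}

\begin{lem}
\label{lem:R}
A forest of $R$ in which $bc$ is not full has at most $8$ vertices.
\end{lem}

\begin{proof}
Suppose that such a forest $F$ has $9$ vertices. Then $n_4\leq1$, and \eqref{eq:count} gives $27-n_4+n_6\leq28$, so $n_6\leq2$. If $h\in F$, then $F$ contains at most two of the $u_i$, and otherwise it contains at most four. Hence $n_5\leq6$. Since $n_4+n_5+n_6=9$, all three bounds are attained. Thus $F$ consists of $v_1$, $w$, four of the $u_i$, one of $b,c$, and two vertices of degree $6$.

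As $v_1u_1u_2$ is a triangle, the missing $u_i$ is $u_1$ or $u_2$. In both cases $v_1,u_3,u_4,u_5$ lie in one component of $R[F]$. Each of $v_2,\dots,v_5$ has two neighbours among these four vertices, so it is not in $F$. Therefore $F$ contains two of $t,p,p'$. If these are $p$ and $p'$, they form a $4$-cycle with $w$ and one of $b,c$. Otherwise $F$ contains $t$ and one of $p,p'$, and the latter forms a triangle with $t,b$ or with $w,c$. Either way $F$ is not a forest.
\end{proof}

Deleting $b$ from an arbitrary forest shows that $a(R)\leq9$. The bound in the lemma is attained by the induced path
\begin{equation}
\label{eq:path}
u_5\,u_4\,u_3\,u_2\,v_1\,t\,p\,w ,
\end{equation}
which avoids $b$ and $c$.

To define $Q$, take an edge $qq'$ of the icosahedron $I$, lying on faces $qq'r$ and $qq'r'$. Delete $qq'$, add a path $rxyr'$ through two new vertices, and join both $x$ and $y$ to $q$ and $q'$. This is a triangulation on $14$ vertices. The vertices $x,y$ have degree $4$, the vertices $q,q',r,r'$ have degree $6$, and the rest have degree $5$.

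\begin{lem}
\label{lem:Q}
A forest of $Q$ has at most $6$ vertices outside $\{x,y\}$, and at most $5$ if $xy$ is full.
\end{lem}

\begin{proof}
Suppose that $F$ is a forest of $7$ vertices avoiding $x$ and $y$. By \eqref{eq:count} we have $21+n_6\leq22$, so $F$ misses $q$ or $q'$. Then $F$ is also a forest of $I$, where \eqref{eq:count} gives the contradiction $21\leq18$.

Now suppose that $F$ is a forest of $8$ vertices containing $x$ and $y$. Then \eqref{eq:count} gives $n_6+2\kappa\leq2$, so $n_6=0$ and $\kappa=1$. But $n_6=0$ makes $\{x,y\}$ a component of $Q[F]$, a contradiction.
\end{proof}

Glue $Q$ to $R$ by identifying $x$ with $b$ and $y$ with $c$. Gluing two planar graphs along an edge preserves planarity, so this gives a planar graph $G_{29}$ on $29$ vertices. A forest of $G_{29}$ has at most $8+6$ vertices if $bc$ is not full, and at most $9+5$ if it is. This proves the existence half of (A).

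\begin{thr}
\label{th:29}
The planar graph $G_{29}$ satisfies $a(G_{29})\leq14$, and is therefore a counterexample to Conjecture~\ref{conj:AB} of order $29$.
\end{thr}

For our partial lower bound we quote two results. The second was obtained with computer assistance. Neither is used in the later sections.

\begin{thr}[Stein~\cite{S71}]
\label{th:stein}
If the dual of a planar triangulation is Hamiltonian, then the vertex set of the triangulation is the union of two forests.
\end{thr}

\begin{thr}[Holton and McKay~\cite{HM88}; Aldred, Bau, Holton and McKay~\cite{ABHM00}]
\label{th:HM}
Every $3$-connected cubic planar graph on at most $36$ vertices is Hamiltonian. On $38$ vertices there are exactly six exceptions. Each arises from the pentagonal prism by replacing two vertices with the $15$-vertex fragment of Tutte~\cite{T46}.
\end{thr}

Tutte's fragment is attached by three edges and encloses seven faces: a pentagon, the five faces around it, and a quadrilateral adjacent to two consecutive ones of those five. In the dual it becomes a triangle with seven vertices inside. These induce a copy of $R[\{h,u_1,\dots,u_5,v_1\}]$, so by \eqref{eq:path} five of them form a forest.

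\begin{obs}
\label{obs:22}
Conjecture~\ref{conj:AB} holds for planar graphs on at most $22$ vertices.
\end{obs}

\begin{proof}
Adding edges cannot increase $a(G)$, so let $G$ be a triangulation on $n\geq4$ vertices. Its dual is $3$-connected and cubic, with $2n-4$ vertices. For $n\leq20$, Theorems~\ref{th:stein} and~\ref{th:HM} give the claim. For $n=21$ they give it unless $G$ contains the triangle just described. In that case take a forest of $5$ vertices inside the triangle and a forest of $6$ among the $11$ vertices outside it. No edge joins them, so $a(G)\geq11$. For $n=22$, delete a vertex and apply the case $n=21$.
\end{proof}

\section{Infinitely many $4$-connected $5$-edge-connected counterexamples}
\label{sec:conn}

The graph $R-bc$ has a face $bpcp'$, and $Q-xy$ has a face $xqyq'$. For $k\geq2$, take one copy of $R-bc$ and $k$ copies of $Q-xy$, which we call the \textit{pieces}. Identify every copy of $x$ with $b$ and every copy of $y$ with $c$. Draw the pieces side by side on the sphere, with $b$ and $c$ as poles. Between cyclically consecutive pieces there is then a face of size $4$, and in each such face we add the diagonal other than $bc$. This gives a triangulation $L_k$ on $17+12k$ vertices. The graph $L_2$ is the $41$-vertex graph of~\cite{CGJ26}.

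\begin{thr}
\label{th:conn}
For every $k\geq2$, the graph $L_k$ is $4$-connected and $5$-edge-connected, and $a(L_k)\leq8+6k<|V(L_k)|/2$.
\end{thr}

\begin{proof}
Let $F$ be a forest of $L_k$. If $F$ misses $b$ or $c$, then Lemmas~\ref{lem:R} and~\ref{lem:Q} give $|F|\leq8+6k$. Suppose that $b,c\in F$. Deleting $b$ shows that $F$ has at most $9$ vertices in $R-bc$. Two paths from $b$ to $c$ in different pieces would form a cycle, so in some copy of $Q-xy$ there is no such path within $F$. In that copy, $F$ remains a forest when the edge $xy$ is restored. Lemma~\ref{lem:Q} now gives $|F|\leq9+5+6(k-1)=8+6k$.

Next we check that all triangles are faces. This is true in $I$. It is then true in $Q$ and $R$, since the neighbourhood of each of $x,y,t,p,w,p',b,c$ induces a cycle. A triangle of $L_k$ that uses no added diagonal lies in one piece, because $b$ and $c$ are nonadjacent, and so it is a face. The diagonals form a matching, so a triangle that uses one has $b$ or $c$ as its third vertex, and it is again a face. A triangulation on at least five vertices with no separating triangle is $4$-connected.

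Finally, $L_k$ has minimum degree $5$, so at least $s(6-s)\geq5$ edges leave any set of $s$ vertices with $1\leq s\leq5$. An edge cut of size at most $4$ would therefore have at least six vertices on each side. A face that meets the cut contains two of its edges, and these share an end. So on one side at most three vertices are incident with the cut. They separate the graph, contrary to $4$-connectivity.
\end{proof}

\section{A recursive family giving $c_{\mathcal P}\leq12/25$}
\label{sec:ratio}

From the earlier sections we need only Lemma~\ref{lem:R} and the path \eqref{eq:path}. We consider planar graphs $H$ in which some edges are \textit{distinguished}, and we write $m(H)$ for the largest size of a forest of $H$ with no full distinguished edge. If no edge is distinguished, then $m(H)=a(H)$. In $R$ we distinguish $bc$, so that $m(R)=8$.

Let $B$ be the pentagonal bipyramid, which consists of a $5$-cycle (the rim) and two nonadjacent apices joined to all rim vertices. Following Jung~\cite{J26}, we distinguish two disjoint rim edges. A forest with both apices has at most one rim vertex, and a forest with one apex has at most two. Any four rim vertices contain a distinguished edge. Hence $m(B)\leq3$.

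Given disjoint planar graphs $H_1,H_2,H_3$, choose a distinguished edge $b_ic_i$ in each $H_i$. Their \textit{join} $J(H_1,H_2,H_3)$ has one new vertex $z$ and the new edges
\[
zb_i,\quad zc_i,\quad b_ic_{i+1},\quad c_ic_{i+1}\qquad(i=1,2,3,\text{ indices modulo }3).
\]
The three chosen edges cease to be distinguished, and all other distinguished edges remain so. The join is planar. Indeed, $z,c_1,c_2,c_3$ induce a $K_4$, each $b_i$ can be placed in its face $zc_ic_{i+1}$, and each $H_i$ is then glued on along one edge.

\begin{lem}
\label{lem:join}
We have $m(J(H_1,H_2,H_3))\leq m(H_1)+m(H_2)+m(H_3)+1$.
\end{lem}

\begin{proof}
Let $F$ be a forest of the join with no full distinguished edge. Because $zb_ic_i$ and $b_ic_ic_{i+1}$ are triangles, $F$ contains at most one of the four sets $\{z\}$, $\{b_1,c_1\}$, $\{b_2,c_2\}$, $\{b_3,c_3\}$. After deleting at most one vertex, it contains none of them. What remains avoids $z$ and has at most $m(H_i)$ vertices in each $H_i$.
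\end{proof}

Since $B$ has two distinguished edges, it passes one on to the next join. Using fresh copies of $R$ and $B$ each time, we may therefore define
\[
R_0=R,\qquad R_{j+1}=J(R_j,R,B),\qquad M_j=J(R_j,R,R)\qquad(j\geq0).
\]
Each $R_j$ has exactly one distinguished edge, and $M_j$ has none. The graph $M_0$ is the $52$-vertex graph of~\cite{CGJ26}.

\begin{thr}
\label{th:ratio}
For every $j\geq0$, the planar graph $M_j$ has $52+25j$ vertices and $a(M_j)=25+12j$. Consequently $c_{\mathcal P}\leq\frac{12}{25}<\frac{25}{52}$.
\end{thr}

\begin{proof}
The graph $M_j$ is made of $j+3$ copies of $R$, $j$ copies of $B$, and one vertex $z$ for each of the $j+1$ joins. Its order is $17(j+3)+7j+(j+1)=52+25j$. Applying Lemma~\ref{lem:join} to every join gives
\[
a(M_j)=m(M_j)\leq8(j+3)+3j+(j+1)=25+12j .
\]
For equality, take all vertices $z$, the path \eqref{eq:path} in each copy of $R$, and in each copy of $B$ the two apices and the rim vertex on neither distinguished edge. Every edge added by a join has an end outside this set, so the set is a forest. Letting $j\to\infty$ gives the bound on $c_{\mathcal P}$.
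\end{proof}

Already $M_1$ has ratio $37/77<25/52$. Triangulating a disjoint union of copies of $M_j$ yields the following.

\begin{cor}
For all $j\geq0$ and $k\geq1$, some planar triangulation $G$ on $(52+25j)k$ vertices has $a(G)\leq(25+12j)k$.
\end{cor}

Chappell and Pelsmajer~\cite{CP13} conjectured that, for $d\geq2$, every planar graph on $n$ vertices has an induced forest of maximum degree at most $d$ on more than $2dn/(4d+1)$ vertices. For $d\geq7$ we have $2d/(4d+1)\geq14/29>25/52$. Thus every $M_j$ violates this bound, and we recover the disproof for $d\geq7$ given in~\cite{CGJ26}.

\section{Open problems}
\label{sec:open}

The first problem asks for the main step that this paper leaves to the computer.

\begin{prob}
Show, without an exhaustive search, that no counterexample to Conjecture~\ref{conj:AB} has between $23$ and $28$ vertices.
\end{prob}

For $d=6$ the ratio of Chappell and Pelsmajer is exactly $12/25$, while $a(M_j)=\frac{12}{25}|V(M_j)|+\frac1{25}$. A positive answer to the next question would therefore refute their conjecture for $d=6$ as well.

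\begin{prob}
Is there a planar graph $G$ with $a(G)\leq\frac{12}{25}|V(G)|$?
\end{prob}

\end{document}
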